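\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\e{\mathbf e}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cP{\mathcal P}

\begin{document}

\title{Typical Length of Square Products of Factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(n)$ be the least $k\ge 2$ such that
$$
a_1!\,a_2!\cdots a_k!
$$
is a square for some $1\le a_1<\dots<a_k=n$.
We determine $F(n)$ by an explicit divisibility rule for all $n\le X$ outside a set of size
$O(X\exp(-c\log X\log\log\log X/\log\log X))$, where $c>0$.
It follows that the Erd\H{o}s--Graham sets $\{n : F(n)=k\}$ have natural densities for
$k=4,5,6$. To two decimal places these are $0.39$, $0.41$ and $0.20$.
\end{abstract}

\maketitle

\section{Square Products of Factorials}

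A {\it representation of length $k\ge 2$} of an integer $n$ is a sequence of integers
$1\le a_1<\dots<a_k=n$ for which $a_1!\cdots a_k!$ is a square.
Let $F(n)$ be the least length of a representation of $n$, and let $D_k(X)$ be the number of
$n\le X$ with $F(n)=k$. A prime has no representation.
Erd\H{o}s and Graham \cite{EG} proved that $F(n)\le 6$ for every composite $n$ and asked
how $D_k(X)$ grows; this is Problem 374 in \cite{Bloom}.
They showed $D_3(X)=o(X)$ and $D_4(X)\gg X$, and conjectured $D_6(X)\gg X$.
The bound for $D_3(X)$ was improved by Luca, Saradha and Shorey \cite{LSS} and by Tao \cite{Tao}.
Recently Yudin \cite{Yudin} found an asymptotic formula for $D_3(X)$, of order $\sqrt X$, and proved
$D_5(X)\gg X$ and $D_6(X)\gg X$ by working with integers $n$ that have a prime factor above
$n^{1-\alpha}$ for a small $\alpha$. He left open whether $D_k(X)/X$ converges for $k=4,5,6$.

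We show that it does, by finding $F(n)$ for almost every $n$.
Write $s(v)$ for the squarefree part of $v$ and put $s_a=s(a!)$. Define
$$
\cM=\{n\ge 1 : \gcd(n,s_a)^2>s_a \text{ for some } a\ge 2\}.
$$
The values $a\le 30$ contribute exactly the multiples of
\begin{equation}
\label{List}
2,\ 3,\ 5,\ 7,\ 11,\ 13\cdot 17,\ 13\cdot 19,\ 17\cdot 19,\ 17\cdot 23,\ 19\cdot 23.
\end{equation}
Throughout the paper
$$
\Lambda=\frac{\log X\,\log\log\log X}{\log\log X},
$$
and $c$ is an absolute positive constant; $c=1/4000$ is admissible.

\begin{thm}
\label{Main}
For all but $O(Xe^{-c\Lambda})$ composite integers $n\le X$,
$$
F(n)=\begin{cases}
4 & \text{if $n$ is not squarefree,}\\
5 & \text{if $n$ is squarefree and $n\in \cM$,}\\
6 & \text{if $n$ is squarefree and $n\notin \cM$.}
\end{cases}
$$
\end{thm}

The upper bounds for $F(n)$ come from identities going back to \cite{EG}.
The condition defining $\cM$ appears in \cite[\S 7]{Yudin}, following an observation in
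\cite[p.~354]{EG}. What we prove is that other representations are rare, with no assumption on the
prime factors of $n$. The starting point is a lower bound for the measure of the set on which
a sum of floor functions is odd (Lemma \ref{Odd}), which we transfer to the points $1/p$ with $p$ prime.
Two special cases are worth recording.

\begin{cor}
\label{Co1}
Only $O(Xe^{-c\Lambda})$ squarefree $n\le X$ satisfy $F(n)\le 4$.
\end{cor}

\begin{cor}
\label{Co2}
Fix a squarefree $d\ge 2$. For all but $O_d(Xe^{-c\Lambda})$ primes $p\le X$, we have
$F(dp)=5$ if $d\in\cM$, and $F(dp)=6$ if $d\notin \cM$.
\end{cor}

For $d=13$ and almost all $p$, the latter statement is in \cite{EG}.

To describe the densities, form a random set of primes by selecting each $p$ independently with
probability $1/(p+1)$. Let $\rho$ be the probability that, for every $a\ge 2$, the product of the selected
primes dividing $s_a$ is at most $\sqrt{s_a}$.

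\begin{thm}
\label{Main2}
We have
\begin{align*}
D_4(X)&=\Bigl(1-\frac 6{\pi^2}\Bigr)X+O(Xe^{-c\Lambda}),\\
D_5(X)&=\frac {6(1-\rho)}{\pi^2}\,X+O(Xe^{-c\Lambda}),\\
D_6(X)&=\frac {6\rho}{\pi^2}\,X-\pi(X)+O(Xe^{-c\Lambda}),
\end{align*}
where $\pi(X)$ is the number of primes up to $X$.
\end{thm}

In \S \ref{Comp} we show that $0.195<6\rho/\pi^2<0.2004$.
So the three densities round to $0.39$, $0.41$ and $0.20$.

On the way we prove that, for each fixed $k$ and $\varepsilon>0$, every representation of length $k$ of a large $n$ satisfies
$$
a_k-a_{k-1}+a_{k-2}-\dots\pm a_1\le \exp\bigl((\log n)^{2/3+\varepsilon}\bigr);
$$
see Lemma \ref{Short}. For $k=3$ this is due to Tao \cite{Tao}.
Yudin \cite[\S 5]{Yudin} obtained a bound of the form $n^{\varepsilon}$ for $k=4,5$ when $n$ has a very large prime factor.
Like both of them, we use an equidistribution estimate of Matom\"aki, Radziwi\l\l, Shao, Tao and
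Ter\"av\"ainen \cite{MRSTT} to find a prime that occurs to an odd power.

Our error term falls short of a power saving. This and other problems are discussed in \S \ref{Open}.

\section{Some Lemmas}

The letter $p$ always denotes a prime, $\nu_p$ is the $p$-adic valuation, and $\omega(v)$ is the number of
distinct prime factors of $v$. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\Z$.
Also $\e(x)=\exp(2\pi i x)$ and $(x)_h=x(x-1)\cdots(x-h+1)$, with $(x)_0=1$.

For integers $0=a_0<a_1<\dots<a_k$, put
$$
H=\sum_{i=1}^k(-1)^{k-i}a_i,\qquad
f(x)=\sum_{i=1}^k(-1)^{k-i}\lfloor a_ix\rfloor .
$$
Step functions of this kind go back to Landau \cite{Landau}. The set
\begin{equation}
\label{Blocks}
(a_{k-1},a_k]\cup(a_{k-3},a_{k-2}]\cup\cdots
\end{equation}
has measure $H$ and contains exactly $f(1/q)$ multiples of a positive integer $q$. Legendre's formula gives
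\begin{equation}
\label{Legendre}
\nu_p(a_1!\cdots a_k!)\equiv\sum_{j\ge 1}f(1/p^j)\pmod 2 .
\end{equation}

\begin{lem}
\label{Odd}
For each $k\ge 1$ there is $\gamma\in(0,1)$ with the following property.
For all $a_1<\dots<a_k$ there is $u\in[\gamma/H,\,1/(\gamma H)]$ such that
$f$ is odd on a subset of $(0,u)$ of measure at least $\gamma u$.
\end{lem}

\begin{proof}
Put $n=a_k$ and $h=a_k-a_{k-1}$. We first prove the assertion with $h$ in place of $H$,
by showing that many jumps of $\lfloor nx\rfloor$ are far from all other jumps.

Fix distinct positive integers $w_1,\dots,w_k$ such that $w_i-w_j$ divides $w_i$ whenever $i\ne j$.
Such sets were used by Heath-Brown \cite{HB}. They exist by induction: if $\{w_i\}$ is one and
$L=\prod w_i$, then $\{L\}\cup\{L+w_i\}$ is another. Put
$$
W=\max_i w_i,\qquad \varepsilon=\frac 1{48k^2W^2},\qquad M=\Bigl\lceil \frac{6Wn}h\Bigr\rceil .
$$
Let $\theta$ be one of the $k-1$ numbers $a_1/n,\dots,a_{k-1}/n$, so that $0<\theta\le 1-h/n$.
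We say that $\theta$ {\it blocks} an integer $m$ if $\|m\theta\|<\varepsilon\theta$,
and that $\theta$ is {\it high} if $1-\theta<2W\varepsilon$.

Suppose that $\theta$ blocks both $1+w_it$ and $1+w_jt$, where $t\in\Z$ and $i\ne j$. In the identity
$$
1=\frac{w_j}{w_j-w_i}(1+w_it)-\frac{w_i}{w_j-w_i}(1+w_jt)
$$
the two coefficients are integers of modulus at most $W$. Hence $\|\theta\|<2W\varepsilon\theta<\theta$.
This forces $\|\theta\|=1-\theta$, so $\theta$ is high.
Consequently, for each integer $1\le t\le (M-1)/W$, one of the $k$ numbers $1+w_it$ can be blocked only by high $\theta$.
There are at least $5M/(6W)$ such $t$, and an integer has the form $1+w_it$ in at most $k$ ways.
So at least $5M/(6kW)$ integers $m\in[1,M]$ can be blocked only by high $\theta$.

Let $\theta=1-\phi$ be high. Then $M\phi\ge Mh/n\ge 2$. If $\theta$ blocks $m\in[1,M]$, then
$|m\phi-z|<\varepsilon$ for an integer $0\le z\le M\phi+1$. The number of such $m$ is at most
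$$
(M\phi+2)\Bigl(\frac{2\varepsilon}\phi+1\Bigr)\le 4\varepsilon M+2M\phi\le 8W\varepsilon M=\frac M{6k^2W}.
$$
Therefore at least $M/(2kW)$ integers $m\in[1,M]$ are not blocked at all.

For such an $m$, the functions $\lfloor a_ix\rfloor$ with $i<k$ are constant on the interval
$|x-m/n|<\varepsilon/n$, while $\lfloor nx\rfloor$ jumps by one at its centre.
So $f$ is odd on one half of this interval. These intervals are disjoint and lie in $(0,u)$, where
$u=2M/n\in[12W/h,\,14W/h]$. Thus $f$ is odd on a subset of $(0,u)$ of measure at least
$\varepsilon u/(4kW)$, as claimed.

If $k\le 2$, then $h=H$ and we are done. Let $k\ge 3$, and by induction let $\gamma_0$ be the constant for $k-2$.
If $h\ge\gamma_0^2H/4$, the above again suffices. Otherwise apply the lemma to $a_1,\dots,a_{k-2}$, whose
alternating sum is $H-h\ge H/2$. We get $u\in[\gamma_0/H,\,2/(\gamma_0H)]$ such that
$$
f(x)-\lfloor nx\rfloor+\lfloor (n-h)x\rfloor
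$$
is odd on a subset of $(0,u)$ of measure at least $\gamma_0u$.
If $0<x<u$ and $\lfloor nx\rfloor\ne\lfloor (n-h)x\rfloor$, then $0\le x-m/n<hu/n$ for an integer $1\le m\le nu$.
These $x$ have total measure at most $hu^2\le\gamma_0u/2$. This completes the induction.
\end{proof}

To pass from real $x$ to $x=1/p$, we set aside the integers that are badly distributed with respect to primes of a given size.
For an integer $P\ge 2$ and $0<\eta<1$, let $\cE(P,\eta)$ be the set of integers $N$ such that either
\begin{equation}
\label{E1}
\biggl|\sum_{P<p\le 2P}\e\Bigl(\frac N{2p}\Bigr)-\int_P^{2P}\e\Bigl(\frac N{2t}\Bigr)\frac{dt}{\log t}\biggr|
\ge\frac{\eta P}{\log P}
\end{equation}
or
\begin{equation}
\label{E2}
N>P^2\quad\text{and}\quad
\#\Bigl\{P<p\le 2P : \Bigl\{\frac N{p^2}\Bigr\}<\frac 1{\eta P}\Bigr\}\ge\frac{\eta P}{\log P}.
\end{equation}
We shall use the following bound. For $j\in\{1,2\}$, $A>P^j$ and $0<\delta<1$,
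\begin{equation}
\label{Near}
\operatorname{meas}\{t\in(P,2P] : \|A/t^j\|\le\delta\}\ll\delta P .
\end{equation}
Indeed, $A/t^j$ runs over an interval of length at least $1/2$, and its derivative varies by at most a factor $8$.

\begin{lem}
\label{Transfer}
For each $k\ge 1$ there are $K\ge 1$ and $\eta\in(0,1)$ with the following property.
If $H\ge K$, there is an integer $P\ge 2$ with $H/K\le P\le KH$ for which one of the following holds.
\begin{enumerate}
\item[(i)] The number $s(a_1!\cdots a_k!)$ has at least $\eta P/\log P$ prime factors.
\item[(ii)] We have $v_1a_1+\dots+v_ka_k\in\cE(P,\eta)$ for some integers $|v_i|\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants in this proof depend only on $k$, and $H$ is large.
By Lemma \ref{Odd}, $f$ is odd on a subset of $(\gamma u/2,u)$ of measure at least $\gamma u/2$.
So $f(1/t)$ is odd on a subset of $(1/u,\,2/(\gamma u))$ of measure at least $\gamma/(2u)$.
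Cover this interval by $O(1)$ dyadic intervals. We find a constant $\beta>0$ and an integer $P\asymp H$
such that $f(1/t)$ is odd on a subset of $(P,2P]$ of measure at least $\beta P$.

Let $I=\{i : a_i>P\}$. The other indices contribute nothing to $f(1/t)$ when $t>P$.
By (\ref{Near}) there is a constant $\delta>0$ such that the conditions
$$
f(1/t)\text{ is odd},\qquad \|a_i/t\|>\delta\quad (i\in I)
$$
hold on a subset of $(P,2P]$ of measure at least $\beta P/2$. Define a continuous function on $(\R/2\Z)^I$ by
$$
\Phi(y)=\begin{cases}
\min\bigl(1,\min_i\|y_i\|/\delta\bigr) & \text{if $\sum_i\lfloor y_i\rfloor$ is odd,}\\
0 & \text{otherwise.}
\end{cases}
$$
With $\mathbf a=(a_i)_{i\in I}$ we have
$$
\int_P^{2P}\Phi(\mathbf a/t)\frac{dt}{\log t}\ge\frac{\beta P}{3\log P}.
$$
For each of the finitely many possible $I$, fix a trigonometric polynomial $\sum_v c_v\e(v\cdot y/2)$
within $\beta/100$ of $\Phi$. Choose $K$ so large that $H/K\le P\le KH$, that all $|v_i|\le K$, and that
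$H\ge K$ is large enough for the estimates in this proof. Then choose $\eta$ so that
$$
\eta<\frac 1K,\qquad \eta\sum_v|c_v|\le\frac\beta{20},\qquad (k+1)\eta\le\frac\beta4 .
$$

Suppose that (ii) fails. There are at most $2P/\log P$ primes in $(P,2P]$, and (\ref{E1}) fails for every $N=v\cdot\mathbf a$. Hence
$$
\sum_{P<p\le 2P}\Phi(\mathbf a/p)\ge\Bigl(\frac\beta3-\frac{3\beta}{100}-\frac\beta{20}\Bigr)\frac P{\log P}
\ge\frac{\beta P}{4\log P}.
$$
So $f(1/p)$ is odd for at least $\beta P/(4\log P)$ primes in $(P,2P]$.
If $f(1/p^j)\ne 0$ for some $j\ge 2$, then an interval $(a_{i-1},a_i]$ of (\ref{Blocks}) contains a multiple of $p^2$.
In that case $a_i>P^2$ and $\{a_i/p^2\}<H/P^2\le 1/(\eta P)$.
Since (\ref{E2}) fails for each $N=a_i$, this happens for at most $k\eta P/\log P$ primes.
Now (i) follows from (\ref{Legendre}).
\end{proof}

The lemma stays true if $K$ is increased or $\eta$ is decreased.

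We quote part (i) of the proposition ``Equidistribution estimate'' in \cite[\S 1]{MRSTT}.
For fixed $\varepsilon,A>0$, for $P\ge 2$, and for real $N_1,N_2=O(\exp((\log P)^{3/2-\varepsilon}))$,
\begin{equation}
\label{Equi}
\sum_{P<p\le 2P}\e\Bigl(\frac{N_1}p+\frac{N_2}{p^2}\Bigr)
=\int_P^{2P}\e\Bigl(\frac{N_1}t+\frac{N_2}{t^2}\Bigr)\frac{dt}{\log t}
+O\Bigl(\frac P{(\log P)^A}\Bigr).
\end{equation}

\begin{lem}
\label{Short}
Fix $k$ and $\varepsilon>0$. If $a_1!\cdots a_k!$ is a square and $a_k$ is sufficiently large, then
$H\le\exp((\log a_k)^{2/3+\varepsilon})$.
\end{lem}

\begin{proof}
Suppose not. Alternative (i) of Lemma \ref{Transfer} is impossible, so there is $N\in\cE(P,\eta)$ with
$$
|N|\le kKa_k\le\exp\bigl((\log P)^{3/2-\varepsilon'}\bigr),
$$
where $\varepsilon'>0$ depends only on $\varepsilon$. By (\ref{Equi}), $N$ does not satisfy (\ref{E1}).
So it satisfies (\ref{E2}).
Fix a small $\delta>0$ and a $1$-periodic trigonometric polynomial $T$ with $0\le T\le 2$, such that
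$T(y)\ge 1$ for $\|y\|\le\delta$ and $T(y)\le\delta$ for $\|y\|\ge 2\delta$.
For large $P$, (\ref{Equi}) and (\ref{Near}) show that the number of primes counted in (\ref{E2}) is at most
$$
\sum_{P<p\le 2P}T\Bigl(\frac N{p^2}\Bigr)
=\int_P^{2P}T\Bigl(\frac N{t^2}\Bigr)\frac{dt}{\log t}+o\Bigl(\frac P{\log P}\Bigr)\ll\frac{\delta P}{\log P},
$$
with an absolute implied constant. This is a contradiction when $\delta$ is small in terms of $\eta$.
\end{proof}

For smaller $P$ the estimate (\ref{Equi}) is not available, but we can still show that $\cE(P,\eta)$ is sparse.
From now on $X$ is a large integer. The next lemma is a standard moment bound.

\begin{lem}
\label{Moment}
Let $q_1,\dots,q_J$ be pairwise coprime integers in $(1,Q]$, and let $g_j:\Z\to[-1,1]$ have period $q_j$ and mean zero.
Let $V>0$ be at least the sum of the means of the $g_j^2$.
Suppose that $r=\lfloor\log X/(4\log Q)\rfloor\ge 1$ and $0<\xi\le 1$.
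Then among any $X$ consecutive integers, at most
$$
3X\Bigl(\frac{12r}{\xi^2V}\Bigr)^r
$$
integers $N$ satisfy $|\sum_jg_j(N)|\ge\xi V$.
\end{lem}

\begin{proof}
We may assume $r\le V$, as otherwise the bound is trivial. Put $G=\sum_jg_j$, and let $\mathbb E$ denote the mean over a common period.
The $g_j$ are independent by the Chinese remainder theorem, and $e^y\le 1+y+y^2$ for $|y|\le 1$.
So $\mathbb E\cosh(\lambda G)\le e^{\lambda^2V}$ for $0<\lambda\le 1$. Taking $\lambda=\sqrt{r/V}$ gives
$$
\mathbb E\,G^{2r}\le(2r)!\,\lambda^{-2r}e^r\le(12rV)^r .
$$
The function $G^{2r}$ is a sum of at most $Q^{2r}$ products, each bounded by $1$ and of period at most $Q^{2r}$.
Its sum over $X$ consecutive integers is therefore at most
$X(12rV)^r+2Q^{4r}\le 3X(12rV)^r$. Divide by $(\xi V)^{2r}$.
\end{proof}

\begin{lem}
\label{Sparse}
Fix $K$ and $\eta$, and suppose that
$$
(\log X)(\log\log X)^{1/3}\le P\le\exp\bigl((\log X)^{4/5}\bigr).
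$$
Then every $N\in\cE(P,\eta)$ has $|N|>P^2$. The number of $N\in\cE(P,\eta)$ with $|N|\le 5KX$ is
$O(Xe^{-\Lambda/25})$, and it is $O(X^{9/10})$ if $P\ge(\log X)^9$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{Equi}).
For $|N|>P^2$ the integral in (\ref{E1}) is $O(1)$, by the substitution $y=1/t$ and integration by parts.
Write $N=2N'+\sigma$ with $\sigma\in\{0,1\}$. Then (\ref{E1}) implies that the real or the imaginary part of
$$
\sum_{P<p\le 2P}\e\Bigl(\frac\sigma{2p}\Bigr)\e\Bigl(\frac{N'}p\Bigr)
$$
has modulus at least $\eta P/(4\log P)$. As a function of $N'$, each summand has period $p$ and mean zero.

For (\ref{E2}), let $g_p(N)$ be the indicator of $\{N/p^2\}<1/(\eta P)$ minus its mean. It has period $p^2$.
The subtracted means add up to $O(1)$, so (\ref{E2}) implies $\sum_pg_p(N)\ge\eta P/(4\log P)$.

In both cases Lemma \ref{Moment} applies with $Q=4P^2$, $V=2P/\log P$ and $\xi=\eta/8$.
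Here $r=(1/8+o(1))\log X/\log P$. For a constant $C=C(\eta)$, the number of $N$ is therefore
$$
\ll X\Bigl(\frac{C\log X}P\Bigr)^r=X^{1-(1/8+o(1))\tau},\qquad \tau=1-\frac{\log(C\log X)}{\log P}.
$$
The quantity $\tau$ increases with $P$. It equals $(1/3+o(1))\Lambda/\log X$ at the lower end of the range,
and $8/9+o(1)$ at $P=(\log X)^9$. Both bounds follow.
\end{proof}

We now put
$$
H_1=(\log X)(\log\log X)^{1/2},\qquad H_2=\exp\bigl((\log X)^{3/4}\bigr),\qquad \kappa=\frac 1{2000}.
$$
Note that $H_2=e^{o(\Lambda)}$. The next lemma says that a typical $n$ is almost determined by
any moderately large set of primes containing the prime factors of $s((n)_h)$.

\begin{lem}
\label{Recover}
There is a set $\cB$ of $O(Xe^{-\kappa\Lambda/2})$ positive integers, containing all $n\le\sqrt X$, with the following property.
Let $1\le h\le H_2$, and let $\cP$ be a set of at most $(h\log X)^4$ primes.
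Then the number of $n\le X$ outside $\cB$ for which all prime factors of $s((n)_h)$ lie in $\cP$ is at most
$$
\begin{cases}
e^{46\kappa\Lambda} & \text{if } h\le(\log X)^{10},\\
X^{1/19} & \text{if } h>(\log X)^{10}.
\end{cases}
$$
\end{lem}

\begin{proof}
Put $u_0=\kappa\Lambda/\log\log X$. Let $\cB$ consist of all $n\le\sqrt X$, and of those $n\in(\sqrt X,X]$ with one of the following properties.
\begin{enumerate}
\item[(a)] For some $0\le i<H_2$, the number $n-i$ is divisible by $d^2$ with $d>e^{\kappa\Lambda}$.
\item[(b)] We have $\omega(n)>u_0$.
\item[(c)] For some $(\log X)^{10}<h\le H_2$, more than $12h$ primes in $(h,h^{200}]$ divide $(n)_h$.
\end{enumerate}
There are $O(H_2Xe^{-\kappa\Lambda})$ integers of type (a). With $j=\lfloor u_0\rfloor+1$, the number of type (b) is at most
$$
\frac X{j!}\Bigl(\sum_{p\le X}\frac 1p\Bigr)^j=Xe^{-(1+o(1))\kappa\Lambda}.
$$
For (c), fix $h$. For $h<p\le h^{200}$ let $g_p(n)$ be the indicator of $p\mid(n)_h$ minus its mean $h/p$.
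By Mertens' theorem $\sum_p h/p\le 6h$. Apply Lemma \ref{Moment} with $Q=h^{200}$, $V=6h$ and $\xi=1$.
Here $r=\lfloor\log X/(800\log h)\rfloor$ and $2r\le h^{1/10}$. So there are at most
$3Xh^{-9r/10}=X^{1-9/8000+o(1)}$ such $n$. After summing over $h$, we see that $\cB$ has the required size.

Let $n\le X$ lie outside $\cB$. If $h\le(\log X)^{10}$, put $u=u_0$. Otherwise put $u=\log X/(100\log h)$. In the latter case
$$
\sum_{0\le i<h}\omega(n-i)\le\sum_{p\le h}\Bigl(\frac hp+1\Bigr)+12h+\frac{h\log X}{200\log h}\le hu,
$$
because $u\ge(\log X)^{1/4}/100$. So in both cases $\omega(n-i)\le u$ for some $0\le i<h$.

A prime above $h$ divides at most one factor of $(n)_h$. Hence every prime factor of $s(n-i)$ is at most $h$ or lies in $\cP$.
This leaves at most $(2(h\log X)^4)^u$ possibilities for $s(n-i)$. Since (a) fails, there are at most
$$
h\,e^{\kappa\Lambda}\bigl(2(h\log X)^4\bigr)^u
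$$
possibilities for $n$. In the first case this is at most $e^{(45+o(1))\kappa\Lambda}$.
In the second case $2(h\log X)^4\le h^5$, and it is at most $X^{1/20+o(1)}$.
\end{proof}

The last two lemmas are used when $H\le H_1$.
Let $B(n,h)$ be the product of those prime powers $p^\nu$ exactly dividing $\binom nh$ for which $\nu\ge 2$ and $p^\nu>H_1^2$.

\begin{lem}
\label{Powerful}
For $1\le h\le H_1$, there are $O(X^{19/20})$ integers $n\in[h,X]$ with $B(n,h)>X^{1/5}$.
\end{lem}

\begin{proof}
Let $q$ run over the prime powers $p^\nu>H_1^2$ with $\nu\ge 2$. There are $O(\sqrt y)$ of them up to $y$.
The quantity $\lfloor n/p^j\rfloor-\lfloor(n-h)/p^j\rfloor-\lfloor h/p^j\rfloor$ is $0$ or $1$, and it is $0$ unless
$(n-h,n]$ contains a multiple of $p^j$. So each $q$ dividing $\binom nh$ divides one of $n,\dots,n-h+1$.

Put $Y=X^{1/5}$. The number of $n$ for which some $q>Y$ divides $B(n,h)$ is at most $hX\sum_{q>Y}1/q\ll hXY^{-1/2}$.
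For any other $n$ with $B(n,h)>Y$, a product $d$ of pairwise coprime $q$ dividing $B(n,h)$ lies in $(Y,Y^2]$.
Given $d$, the integer $n$ lies in one of at most $h^{\omega(d)}$ classes modulo $d$. The number of these $n$ is therefore at most
$$
\sum_d\frac{2Xh^{\omega(d)}}d\le\frac{2X}{Y^{1/3}}\prod_q\Bigl(1+\frac h{q^{2/3}}\Bigr)
\le\frac{2X}{Y^{1/3}}\exp\bigl(O(H_1^{2/3})\bigr)=X^{14/15+o(1)}.
$$
This proves the lemma.
\end{proof}

\begin{lem}
\label{Curve}
Let $1\le h,\ell\le H_1$ with $(h,\ell)\ne(1,1)$, and let $\lambda>0$. The equation $(n)_h=\lambda\,(m)_\ell$ has
$O(H_1^2X^{2/3})$ integer solutions with $h\le n\le X$ and $\ell\le m<n$, uniformly in $\lambda$.
\end{lem}

\begin{proof}
Put $U(x)=(x)_h$ and $V(y)=\lambda\,(y)_\ell$.
For $x>h-1$, the conditions $U(x)=V(y)$ and $y>\ell-1$ define an increasing real analytic function $y=\varphi(x)$.

If $\varphi$ is linear, then $U=V\circ\varphi$ as polynomials. So $h=\ell\ge 2$, and $\varphi$ permutes $\{0,\dots,h-1\}$.
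Hence $\varphi(x)=x$, and there is no solution with $m<n$.

Otherwise $\varphi''$ is not identically zero. The graph of $\varphi$ lies on an irreducible curve of degree at most $H_1$, and
$$
V'(y)^3\varphi''(x)=U''(x)V'(y)^2-V''(y)U'(x)^2 .
$$
The right side has degree at most $3H_1$. By B\'ezout's theorem $\varphi''$ has at most $3H_1^2$ zeros.
So the part of the graph in $[0,X]^2$ splits into $O(H_1^2)$ strictly convex or strictly concave arcs, each of length at most $2X$.
By Jarn\'{\i}k's theorem \cite{Jarnik}, such an arc contains $O(X^{2/3})$ integer points.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Consider a representation of $n$ of length $2\le k\le 5$, and put $h=n-a_{k-1}$.
If $k\ge 4$, put $m=a_{k-2}$ and $\ell=m-a_{k-3}$; otherwise put $m=\ell=0$.
Put $a=a_1$ if $k$ is odd, and $a=0$ if $k$ is even. Then $H=h+\ell+a$ and
\begin{equation}
\label{Square}
(n)_h\,(m)_\ell\,a!\quad\text{is a square.}
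\end{equation}
Call $n$ {\it exceptional} if it has such a representation with $(h,\ell)\ne(1,1)$.
We claim that there are $O(Xe^{-\kappa\Lambda/2})$ exceptional $n\le X$.

We may assume $n\notin\cB$. Then $n>\sqrt X$, and $H\le H_2$ by Lemma \ref{Short}.
So there are $e^{o(\Lambda)}$ choices of $(k,h,\ell,a)$. We fix one, and show that it accounts for $O(Xe^{-\kappa\Lambda})$ values of $n$.

Observe that if $m$ is also given, then $s((n)_h)=s((m)_\ell\,a!)$ is given.
As a divisor of $(n)_h$, this number has at most $2h\log X$ prime factors.
Thus Lemma \ref{Recover} bounds the number of $n$ belonging to any one $m$.

We distinguish three cases. Let $K$ and $\eta$ be admissible in Lemma \ref{Transfer} for all lengths up to $5$.
\medskip

{\it Case $H\le H_1$}.
By the observation, each $m$ gives at most $e^{46\kappa\Lambda}=X^{o(1)}$ values of $n$. This settles $\ell=0$, so let $\ell\ge 1$.
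Write $B=B(n,h)$ and $B'=B(m,\ell)$.
By Lemma \ref{Powerful} and the observation, at most $X^{19/20+o(1)}$ values of $n$ arise with $\max(B,B')>X^{1/5}$.
For the others write
$$
\binom nh=ABC,\qquad \binom m\ell=A'B'C',
$$
where $C$ and $C'$ are the products of the primes above $H_1$ that occur with exponent one.

The numbers $A$ and $A'$ are products of powers $p^\nu\le H_1^2$ of distinct primes $p\le H_1$.
There are $O(\log H_1)$ possible exponents when $p\le\sqrt{H_1}$, and at most four otherwise.
So $A$ and $A'$ take at most $\exp(O(H_1/\log H_1))=X^{o(1)}$ values.
The numbers $B$ and $B'$ are powerful and at most $X^{1/5}$, so each takes $O(X^{1/10})$ values.

A prime $p>H_1$ does not divide $h!\,\ell!\,a!$. By (\ref{Square}), its exponents in the two binomial coefficients have the same parity.
Hence $p$ divides $C$ but not $C'$ if and only if $\nu_p(B')$ is odd and $p\nmid B$. The same holds with the roles exchanged.
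So $C/C'$ is determined by $B$ and $B'$.

It follows that $\lambda=(n)_h/(m)_\ell$ takes at most $X^{1/5+o(1)}$ values.
By Lemma \ref{Curve} these give at most $X^{13/15+o(1)}$ values of $n$.
\medskip

{\it Case $H_1<H\le(h\log X)^2$}.
Apply Lemma \ref{Transfer} to $a_1,\dots,a_k$. Alternative (i) is impossible. So there are integers $P,\alpha,\beta,w$ with
\begin{equation}
\label{Ranges}
\frac H{2K}\le P\le KH,\qquad |\alpha|,|\beta|\le 2K,\qquad |w|\le KH
\end{equation}
and
\begin{equation}
\label{Line}
N:=\alpha n+\beta m+w\in\cE(P,\eta),\qquad |N|\le 5KX .
\end{equation}
This $P$ lies in the range of Lemma \ref{Sparse}. In particular $|N|>P^2>5KH$.

Fix $P,\alpha,\beta,w$ and $N$. Let $p>a$ be a prime factor of $s((n)_h)$.
By (\ref{Square}), $p$ divides both $n-i$ and $m-j$ for some $0\le i,j<H$. Hence it divides
$$
\alpha(n-i)+\beta(m-j)=N-w-\alpha i-\beta j .
$$
So all prime factors of $s((n)_h)$ divide the nonzero integer
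$$
a!\prod_{|z|\le 5KH}(N+z).
$$
This integer has $O(H\log X)$ distinct prime factors, which is fewer than $(h\log X)^4$.
Lemma \ref{Recover} therefore bounds the number of $n$.

There are $e^{o(\Lambda)}$ choices in (\ref{Ranges}), and Lemma \ref{Sparse} bounds the number of $N$.
If $h\le(\log X)^{10}$, the total number of $n$ is at most
\begin{equation}
\label{Total1}
X\exp\Bigl(-\frac\Lambda{25}+46\kappa\Lambda+o(\Lambda)\Bigr)\le Xe^{-\kappa\Lambda}.
\end{equation}
If $h>(\log X)^{10}$, then $P\ge(\log X)^9$, and the total is at most
\begin{equation}
\label{Total2}
X^{9/10+1/19+o(1)}\le Xe^{-\kappa\Lambda}.
\end{equation}

{\it Case $H>(h\log X)^2$}.
Here $H-h\ge H/2$, so $k\ge 3$. Apply Lemma \ref{Transfer} to $a_1,\dots,a_{k-2}$, whose alternating sum is $H-h$.
The number $s(a_1!\cdots a_{k-2}!)=s((n)_h)$ has at most $2h\log X<2\sqrt H$ prime factors, so (i) is again impossible.
Thus (\ref{Ranges}) and (\ref{Line}) hold with $\alpha=0$.
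By Lemma \ref{Sparse} we have $|N|>P^2>|w|$, so $\beta\ne 0$. Hence $\beta$, $w$ and $N$ determine $m$.
By the observation, Lemma \ref{Recover} applies, and we obtain (\ref{Total1}) or (\ref{Total2}) as before.
This proves the claim.
\medskip

Now let $n$ be large, composite and not exceptional. Then $n$ is not a square, since otherwise $(n-1)!\,n!$ would be one.
Every representation of $n$ of length at most five has $h=\ell=1$. So $F(n)\ge 4$.

For the upper bounds, note that a square product of factorials in which $n!$ occurs once, and all other arguments are smaller,
gives a representation of $n$ after deleting $0!$ and pairs of equal factors.
If $n$ is not squarefree, take $d=s(n)<n$. Then $n!\,(n-1)!\,d!\,(d-1)!$ is a square, and so $F(n)=4$.

Let $n$ be squarefree. If $F(n)\le 5$, then $nm\,a!$ is a square with $m<n$, and hence
$$
\frac{n\,s_a}{\gcd(n,s_a)^2}=s(n\,a!)=s(m)<n .
$$
This forces $a\ge 2$, $k=5$ and $n\in\cM$.

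Conversely, suppose that $\gcd(n,s_a)^2>s_a$, and put $m=s(n\,a!)<n$.
Every prime in $(a/2,a]$ divides $s_a$, so
\begin{equation}
\label{Growth}
s_a\ge e^{a/3}\qquad\text{for all large }a.
\end{equation}
Since $s_a<n^2$, we get $a<n$. The square $n!\,(n-1)!\,m!\,(m-1)!\,a!$ shows that $F(n)\le 5$.

Finally, if $n=dd'$ with $1<d<d'$, the square $n!\,(n-1)!\,d!\,(d-1)!\,d'!\,(d'-1)!$ of \cite{EG} shows that $F(n)\le 6$.
Theorem \ref{Main} follows with $c=\kappa/2$, and so does Corollary \ref{Co1}. \qed

\section{Proof of Theorem \ref{Main2}}

By Theorem \ref{Main}, the task is to count the squarefree integers outside $\cM$.
Let $\rho_y$ be defined as $\rho$ was, but using only $a\le y$.

The number $s_a$ has at most $2^{\pi(a)}$ divisors. As in \cite[\S 7]{Yudin}, (\ref{Growth}) gives
$$
\sum_{a>y}\ \sum_{\substack{q\mid s_a\\ q^2>s_a}}\frac 1q\le\sum_{a>y}\frac{2^{\pi(a)}}{\sqrt{s_a}}\ll e^{-y/7}.
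$$
Hence $0\le\rho_y-\rho\ll e^{-y/7}$, and only $O(Xe^{-y/7})$ integers $n\le X$ satisfy $\gcd(n,s_a)^2>s_a$ for some $a>y$.

The conditions with $a\le y$ depend only on $\gcd(n,\Pi)$, where $\Pi=\prod_{p\le y}p$.
For $d\mid\Pi$, the number of squarefree $n\le X$ with $\gcd(n,\Pi)=d$ is
$$
\sum_{\substack{j\le\sqrt X\\ \gcd(j,\Pi)=1}}\mu(j)\sum_{b\mid\Pi}\mu(b)\Bigl\lfloor\frac X{dbj^2}\Bigr\rfloor
=\frac{6X}{\pi^2}\cdot\frac 1d\prod_{p\le y}\frac p{p+1}+O\bigl(2^{\pi(y)}\sqrt X\bigr).
$$
Here $d^{-1}\prod_{p\le y}p/(p+1)$ is the probability that the selected primes up to $y$ are exactly those dividing $d$.
Sum over the $d$ with $\gcd(d,s_a)^2\le s_a$ for all $a\le y$, and take $y=\log X$.
We find that the number of squarefree $n\le X$ outside $\cM$ is
$$
\frac{6\rho_y}{\pi^2}X+O\bigl(4^{\pi(y)}\sqrt X+Xe^{-y/7}\bigr)=\frac{6\rho}{\pi^2}X+O(X^{6/7}).
$$
The number of all squarefree $n\le X$ is $6X/\pi^2+O(\sqrt X)$.

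It remains to remove the primes. Fix $d\ge 1$ and let $p$ be large in terms of $d$.
If $p\mid s_a$, then $a\ge p$, and $\gcd(dp,s_a)^2\le(da)^2<s_a$ by (\ref{Growth}).
So $dp\in\cM$ if and only if $d\in\cM$.
For $d=1$ this shows that only finitely many primes lie in $\cM$, and Theorem \ref{Main2} follows.
For $d\ge 2$ it gives Corollary \ref{Co2}. \qed

\section{Computation of $\rho$}
\label{Comp}

The numbers $s_a$ are found from the recursion $s_a=s(a\,s_{a-1})$. We have
$$
s_2=2,\quad s_3=6,\quad s_6=5,\quad s_7=35,\quad s_{11}=77,
$$
$$
s_{20}=11\cdot 13\cdot 17\cdot 19,\qquad s_{28}=2\cdot 3\cdot 17\cdot 19\cdot 23 .
$$
These values show that the ten numbers in (\ref{List}) belong to $\cM$.

For $a\le 30$, a divisor $q>1$ of $s_a$ that is not a multiple of one of these ten is of one of three kinds.
\begin{itemize}
\item It is a prime between $13$ and $29$. Then $a\ge 13$ and $s_a\ge 858$.
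\item It is $13\cdot 23$. Then $23\le a\le 25$ and $s_a\ge 676039$.
\item It is $29p$ with $p\in\{17,19,23\}$. Then $a\ge 29$ and $s_a\ge 1077205$.
\end{itemize}
In each case $q^2<s_a$. This proves the statement made about (\ref{List}).

So the conditions with $a\le 30$ say that no prime up to $11$ is selected, and that the selected subset of
$\{13,17,19,23\}$ is empty, a singleton, or $\{13,23\}$. Hence
$$
\rho_{30}=\frac{385}{1152}\cdot\frac{9941}{10080},\qquad
\frac{6\rho}{\pi^2}\le\frac{6\rho_{30}}{\pi^2}<0.2004 .
$$

Given that no prime up to $11$ is selected, the condition for $a$ fails with probability at most
$b_a=2^{\omega_a}/\sqrt{s_a}$, where $\omega_a$ counts the prime factors of $s_a$ above $11$. The recursion gives
$$
\sum_{a=31}^{40}b_a<0.0183,\qquad \sum_{a=41}^{50}b_a<0.0046,\qquad \sum_{a=51}^{70}b_a<0.0007 .
$$

For $a\ge 71$ the interval $(a/2,a]$ contains at least nine primes.
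This is checked directly for $a<110$. For $a\ge 110$ it follows from the inequality
$\pi(2x)-\pi(x)>3x/(5\log x)$ of \cite{RS}, valid for $x\ge 20.5$.
Since $2/\sqrt p<1$ for $p>11$, we get $b_a\le(8/a)^{9/2}$, and so $\sum_{a\ge 71}b_a<0.0012$. Altogether
$$
\frac{6\rho}{\pi^2}>\frac 6{\pi^2}\cdot\frac{385}{1152}\Bigl(\frac{9941}{10080}-0.025\Bigr)>0.195 .
$$

\section{Questions}
\label{Open}

Three problems remain beyond our method.

\begin{itemize}
\item Is the number of exceptions in Theorem \ref{Main} at most $X^{1-\delta}$ for some fixed $\delta>0$? Is it $X^{1/2+o(1)}$?
\item How many squarefree $n\le X$ have $F(n)=4$?
\item Does every representation of $n$ of length $k$ satisfy $H\ll_k\log n$?
\end{itemize}

In the first question the exponent $1/2$ would be best possible, because $F(n)=2$ for squares $n\ge 4$.
The obstacle to a power saving is the range in which $h$ and $\ell$ are slightly larger than $\log X$.
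There the bound for the number of curves in the first case of the proof becomes too large,
while Lemma \ref{Sparse} saves only a factor $X^{o(1)}$.

For the second question, Corollary \ref{Co1} gives an upper bound, and the argument meets the same obstacle.

In the third question $\log n$ cannot be replaced by a function of smaller order.
For large $a$ and $n=s_a$, the product $a!\,(n-1)!\,n!$ is a square, and $H=a+1\gg\log n$.

\end{document}
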